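\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{hyperref}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\begin{document}
\title{Sums of two squareful numbers in very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that the longest gap $M(x)$ between sums of two squareful numbers up to $x$ satisfies
\[
M(x)\ll \exp\left(C(\ln x)^{2/3}(\ln\ln x)^{1/3}\right).
\]
This replaces the bound $O(x^{1/4})$ inherited from sums of two squares. We also find $\gg \ln x/(\ln\ln x)^2$ consecutive integers below $x$, each of which is a sum of two squareful numbers. The proofs use random products of small primes and a large sieve for characters of class groups.
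\end{abstract}

\section{Introduction}

The squareful, or powerful, numbers are the integers $a^2b^3$ with $a,b\in\mathbb Z_{\geq 0}$. A positive integer has this form exactly when no prime divides it to the first power only. Write $\mathcal S$ for the set of sums of two squares and $\mathcal V$ for the set of sums of two squareful numbers, so that $\mathcal S\subset\mathcal V$. The counting functions of these sets differ only by logarithmic factors. That of $\mathcal S$ has order $x/\sqrt{\ln x}$, while Blomer \cite{Blo} and Blomer and Granville \cite{BlGr} obtained
\[
|\mathcal V\cap[1,x]|=\frac{x}{(\ln x)^{\alpha+o(1)}},\qquad \alpha=1-2^{-1/3}.
\]
Denote by $M(x)$ the greatest length of an interval that lies in $[1,x]$ and misses $\mathcal V$. A. Kalmynin and S. Konyagin \cite{KK} bounded this function from below.

\begin{theorem}[\cite{KK}]
If $x\geq 3$, then
\[
M(x)\gg\frac{\ln x}{(\ln\ln x)^2}.
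\]
\end{theorem}

In the other direction, Bambah and Chowla \cite{BC} showed in 1947 that the gaps in $\mathcal S$ up to $x$ are $O(x^{1/4})$. Hence $M(x)\ll x^{1/4}$, and we know of no better estimate in the literature. For $\mathcal S$, even replacing $O(x^{1/4})$ by $o(x^{1/4})$ is a well-known open problem. Our main result is that for $\mathcal V$ the exponent $1/4$ can be lowered all the way to zero.

The result has a sharper form under the following hypothesis, in which $0<\delta\leq 1/2$ is fixed:
\begin{equation}\label{Z}
L(s,\chi)\neq 0\quad\text{for all Dirichlet characters $\chi$ and }\operatorname{Re}s>1-\delta.
\end{equation}
A proof of \eqref{Z} with $\delta=1/8$ is given in the recent preprint \cite{OAI}. We treat it as a hypothesis and use it only where this is stated.

\begin{theorem}
There is an absolute constant $C$ such that for $x\geq 3$
\[
M(x)\ll \exp\left(C(\ln x)^{2/3}(\ln\ln x)^{1/3}\right).
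\]
In particular, $M(x)\ll_\varepsilon x^{\varepsilon}$ for every $\varepsilon>0$. If \eqref{Z} holds, then
\[
M(x)\ll_\delta \exp\left(C_\delta\sqrt{\ln x\ln\ln x}\right).
\]
\end{theorem}

We deduce Theorem 2 from a stronger statement. Heath-Brown \cite{HB} proved that every large integer is a sum of three squareful numbers. For sums of three squares, Linnik conjectured that, subject to local conditions, one summand can be taken as small as $N^\varepsilon$ (see \cite{Woo}). We prove the analogue of this conjecture for squareful numbers, which also gives a new proof of Heath-Brown's theorem.

\begin{theorem}
There is an absolute constant $C$ such that every sufficiently large integer $N$ can be written as $N=s_1+s_2+s_3$ with squareful $s_1,s_2,s_3$ and
\[
0<s_3\leq\exp\left(C(\ln N)^{2/3}(\ln\ln N)^{1/3}\right).
\]
If \eqref{Z} holds, the right-hand side can be replaced by $\exp(C_\delta\sqrt{\ln N\ln\ln N})$.
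\end{theorem}

The set $\mathcal S$ never contains four consecutive integers. In contrast, $\mathcal V$ contains runs as long as the gaps of Theorem 1.

\begin{theorem}
For large $x$, the interval $[1,x]$ contains $\gg \ln x/(\ln\ln x)^2$ consecutive integers which all belong to $\mathcal V$.
\end{theorem}

The proofs rest on the fact that $\mathcal V$ is stable under multiplication by squareful numbers. Representing an integer $m$ by the form $x^2+c^3y^2$ involves local conditions and a condition in a class group. We construct one small number $W$ such that passing from $m$ to $W^3m$ removes the class group condition for very many $c$ at once. It then suffices that, for one of these $c$, the number $-c$ be a quadratic residue modulo each odd prime factor of $m$. If $m$ has few prime factors, this can fail only when $m$ has a divisor $e$ for which the character $\leg{\cdot}{e}$ is biased. Such $e$ are too rare to spoil all candidates $m$, even in a very short interval. The argument needs the freedom to vary $c$, so it says nothing new about gaps in $\mathcal S$.

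Several ingredients come from earlier work. Class groups and the effect of having many split prime factors are central in \cite{Blo,BlGr}. Lemma 2 follows Linnik's treatment of the least quadratic non-residue \cite{Lin}, which Duke and Kowalski \cite{DK} extended to automorphic forms; a large sieve for class group characters with varying discriminant appears in \cite{Dit}. Covering a group by subproducts of random elements goes back to Erd\H{o}s and R\'enyi \cite{ER}, and the use of small primes for mixing in class groups, under GRH, is the subject of \cite{JMV}. Random sets of primes were used in \cite{KK} to keep integers out of $\mathcal V$, whereas here they force integers into it.

\section{Proof of Theorems 2 and 3}

We need five lemmas, of which the first is purely algebraic. As usual, $\omega(m)$ and $\tau(m)$ count the distinct prime factors and the divisors of $m$. Implied constants are absolute, except that they may depend on $\delta$ when \eqref{Z} is assumed.

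For a positive integer $c\equiv 1\pmod 4$, let $G_c$ be the class group of primitive positive definite binary quadratic forms of discriminant $-4c^3$. We use the following classical facts (see \cite[\S\S 2, 3, 7]{Cox}). The identity of $G_c$ is the class of $x^2+c^3y^2$, and counting reduced forms gives $|G_c|\leq 4c^3$. If the classes $g$ and $g'$ represent $n$ and $n'$, then $gg'$ represents $nn'$; representations are not required to be primitive. A prime $p\nmid 2c$ with $\leg{-c}{p}=1$ is represented by the classes $g_p$ and $g_p^{-1}$ of the two prime ideals above it.

Call a positive integer $W$ \emph{complete for $c$} if every class in $G_c$ represents a divisor of $W$.

\begin{lemma}
Let $c\equiv 1\pmod 4$ and let $W$ be complete for $c$. If $m$ is a positive integer and $\leg{-c}{p}=1$ for every odd prime $p\mid m$, then $W^3m\in\mathcal V$.
\end{lemma}
\begin{proof}
Write $m=m_1m_2^2$ with $m_1$ squarefree, and choose $t$ with $t^2\equiv -c^3\pmod{m_1}$. The form
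\[
m_1x^2+2txy+\frac{t^2+c^3}{m_1}\,y^2
\]
has discriminant $-4c^3$. An odd prime dividing both $m_1$ and $t$ would divide $c$, which is excluded. If $m_1$ is even, then $t$ is odd and $t^2+c^3\equiv 2\pmod 4$, so the last coefficient is odd. Thus the form is primitive, and its class $g\in G_c$ represents $m_1$.

The class $g^{-1}$ represents some $d\mid W$. Therefore $m_1d=x^2+c^3y^2$ for some integers $x,y$, and
\[
W^3m=\frac{W^3}{d}(m_2x)^2+\frac{W^3}{d}c^3(m_2y)^2.
\]
Since $W^3/d$ is squareful, so are both summands.
\end{proof}

Next we recall the analytic properties of the characters of $G_c$. Let $\chi_c$ be the primitive quadratic character attached to the field $K=\mathbb Q(\sqrt{-c})$. Class field theory identifies $G_c$ with the Galois group of a ring class field over $K$, and this field is generalized dihedral over $\mathbb Q$ (see \cite[\S 9]{Cox}). Inducing a character $\psi$ of $G_c$ from $K$ to $\mathbb Q$ gives a real two-dimensional Artin representation $\rho_\psi$. Its determinant is $\chi_c$, its conductor divides $4c^3$, and its trace at a prime $p\nmid 2c$ is
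\[
\lambda_\psi(p)=
\begin{cases}
\psi(g_p)+\psi(g_p^{-1}),&\chi_c(p)=1,\\
0,&\chi_c(p)=-1.
\end{cases}
\]
If $\psi$ is not real, then $\rho_\psi$ is irreducible. If $\psi$ is real and non-trivial, then $\rho_\psi=\chi\oplus\chi\chi_c$, where both $\chi$ and $\chi\chi_c$ are non-trivial real Dirichlet characters.

Let $\mathcal F$ consist of all primitive real Dirichlet characters of conductor greater than $1$, together with all irreducible representations $\rho_\psi$ for all $c$, taken up to isomorphism. For $\rho\in\mathcal F$ let $\lambda_\rho(p)\in[-2,2]$ be the coefficient of $p^{-s}$ in $L(s,\rho)$.

Suppose that $\rho,\rho'\in\mathcal F$ are distinct and have conductors at most $F$. They are irreducible and self-dual, so $\rho\otimes\rho'$ has no trivial constituent. Each of them is induced from a character, so by Mackey's formula $\rho\otimes\rho'$ is a direct sum of representations induced from characters. Hence $L(s,\rho\otimes\rho')$ is a product of Hecke $L$-functions of non-trivial characters. It is entire, of degree at most $4$ and of conductor at most $F^4$. The convexity bound \cite[Ch.~5]{IwK} now gives
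\begin{equation}\label{convex}
L(\sigma+it,\rho\otimes\rho')\ll F(1+|t|)\qquad(3/4\leq\sigma\leq 2).
\end{equation}

The second lemma says that few members of $\mathcal F$ are biased on a given set of primes. It is important that this set is arbitrary.

\begin{lemma}
Let $z$ be sufficiently large, let $\mathcal P$ be a non-empty set of primes in $(z,2z]$, and let $0<\eta\leq 1$ and $F\geq 2$. Put
\[
k=\left\lceil\frac{20\ln F}{\ln z}\right\rceil,\qquad \Delta=\frac{2kz}{\eta^2|\mathcal P|}.
\]
If $\Delta\leq z^{1/8}$, then at most $(\Delta\ln^5z)^k$ members $\rho\in\mathcal F$ of conductor at most $F$ satisfy
\[
\Big|\sum_{p\in\mathcal P}\lambda_\rho(p)\Big|\geq\eta|\mathcal P|.
\]
\end{lemma}
\begin{proof}
Let $\rho_1,\ldots,\rho_R$ be distinct members with this property, and put $Y=(2z)^k$. Define completely multiplicative functions $f_i$ by $f_i(p)=\lambda_{\rho_i}(p)$ for $p>10$ and $f_i(p)=0$ for $p<10$. With $\sigma=1+1/\ln Y$ we have
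\begin{equation}\label{diag}
\sum_n f_i(n)^2e^{-n/Y}\ll Y^{\sigma}\prod_{p>10}(1-4p^{-\sigma})^{-1}\ll Y\ln^4Y.
\end{equation}
For $i\neq j$ write
\[
\sum_n f_i(n)f_j(n)n^{-s}=L(s,\rho_i\otimes\rho_j)E(s).
\]
Since $4\cdot 11^{-3/4}<1$, every Euler factor of $E(s)$ is holomorphic and equal to $1+O(p^{-3/4})$ for $\operatorname{Re}s\geq 3/4$. If $p>10$ and both representations are unramified at $p$, the factor is $1+O(p^{-3/2})$. The product of the ramified primes is at most $F^2$, so $E(s)$ is holomorphic and $O(F)$ in this half-plane. By Mellin inversion and \eqref{convex},
\begin{equation}\label{off}
\begin{split}
\sum_n f_i(n)f_j(n)e^{-n/Y}&=\frac{1}{2\pi i}\int_{(3/4)}L(s,\rho_i\otimes\rho_j)E(s)\Gamma(s)Y^s\,ds\\
&\ll F^2Y^{3/4}.
\end{split}
\end{equation}

Now expand
\[
\Big(\sum_{p\in\mathcal P}f_i(p)\Big)^k=\sum_{n\leq Y}a_nf_i(n).
\]
The coefficients do not depend on $i$. They satisfy $0\leq a_n\leq k!$ and $\sum a_n=|\mathcal P|^k$, whence $\sum a_n^2\leq(k|\mathcal P|)^k$. Let $\epsilon_i$ be the sign of the displayed expression. Cauchy's inequality, \eqref{diag} and \eqref{off} give
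\begin{align*}
R^2(\eta|\mathcal P|)^{2k}&\leq\Big(\sum_{n\leq Y}a_n\sum_{i\leq R}\epsilon_if_i(n)\Big)^2\\
&\ll(k|\mathcal P|)^k\left(RY\ln^4Y+R^2F^2Y^{3/4}\right).
\end{align*}
In other words,
\[
R\ll\Delta^k\ln^4Y+R\Delta^kF^2Y^{-1/4}.
\]
We have $F^2\leq z^{k/10}$ and $\Delta\leq z^{1/8}$, so $\Delta^kF^2Y^{-1/4}\leq z^{-k/40}$. For large $z$ the last term is therefore absorbed by the left-hand side. This leaves $R\ll\Delta^k(k\ln 2z)^4$, which implies the claim.
\end{proof}

For characters of small conductor we use the one-sided estimate of \cite[Lemma 2]{KK}. After removing prime powers and logarithmic weights, it reads as follows.

\begin{lemma}
There is an absolute constant $A\geq 1$ such that, for all large $z$ and every primitive real character $\chi$ with conductor in $(1,z^{1/A}]$,
\[
\sum_{z<p\leq 2z}\chi(p)\leq 0.03\,\frac{z}{\ln z}.
\]
\end{lemma}

We can now construct a small number that is complete for many $c$ simultaneously. The parameter $B$ below matters only for Theorem 4. For Theorems 2 and 3 we take $B=1$, and then Lemma 3 is needed only for the character modulo $4$.

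\begin{lemma}
Let $Q$ be sufficiently large, let $B\geq 1$, and suppose that
\[
\max\left((4B)^A,(\ln Q)^{1000}\right)\leq z\leq Q/2.
\]
Let $U$ be a positive integer with $\omega(U)\leq\sqrt z$. Then there are a number $W$ and a set $\mathcal Q$ with the following properties.
\begin{enumerate}
\item[(i)] All prime factors of $W$ lie in $(z,2z]$, $(W,U)=1$, and $\ln W\ll\ln Q\ln z$.
\item[(ii)] $\mathcal Q$ consists of the primes $q\equiv 1\pmod 4$ in $(Q,2Q]$, with at most $\sqrt Q$ of them omitted.
\item[(iii)] $W$ is complete for every $c=bq$ with $q\in\mathcal Q$, $1\leq b\leq B$ and $b\equiv 1\pmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of primes in $(z,2z]$ that do not divide $U$. Then $|\mathcal P|\sim z/\ln z$. We write $\mathbb E f$ for the mean of $f(p)$ over $p\in\mathcal P$.

Apply Lemma 2 with $\eta=1/10$ and $F=Q^6$. Here $k\leq 121\ln Q/\ln z$ and $\Delta\ll k\ln z\ll\ln Q$, so $\Delta\ln^5z\leq z^{1/500}$. Thus at most $z^{k/500}\leq Q^{1/4}$ members of $\mathcal F$ of conductor at most $Q^6$ have $|\mathbb E\lambda_\rho|\geq 1/10$. Each of their conductors has at most five prime factors exceeding $Q$. Omit all these prime factors, and let $\mathcal Q$ be the set of the remaining primes $q\equiv 1\pmod 4$ in $(Q,2Q]$. Then (ii) holds, and
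\begin{equation}\label{unbiased}
|\mathbb E\lambda_\rho|<1/10
\end{equation}
whenever the conductor of $\rho\in\mathcal F$ is at most $Q^6$ and is divisible by some $q\in\mathcal Q$.

Fix $c=bq$ as in (iii). Since $4B\leq z\leq Q/2$, we have $4c^3\leq Q^6$, the prime $q$ divides $c$ exactly once, and no prime in $\mathcal P$ divides $2c$. In particular $\chi_c$ is ramified at $q$, so $|\mathbb E\chi_c|<1/10$. We claim that
\begin{equation}\label{mean}
\mathbb E\lambda_\psi\leq 1/5
\end{equation}
for every non-trivial character $\psi$ of $G_c$.

If $\psi$ is not real, then $\rho_\psi\in\mathcal F$. It is ramified at $q$ because its determinant is, so \eqref{unbiased} applies. If $\psi$ is real, then $\rho_\psi=\chi\oplus\chi\chi_c$, and exactly one of these two quadratic characters is ramified at $q$. We may assume that it is $\chi\chi_c$, so that $\mathbb E\chi\chi_c<1/10$ by \eqref{unbiased}. The conductor of $\chi$ divides $4c^3$, is prime to $q$ and has squarefree odd part, so it divides $4b$. Lemma 3 gives $\mathbb E\chi\leq 0.04$, and \eqref{mean} follows.

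For $p\in\mathcal P$ define a probability measure $\mu_p$ on $G_c$. If $\chi_c(p)=-1$, it is concentrated at the identity. If $\chi_c(p)=1$, it assigns the masses $1/2,1/4,1/4$ to $1,g_p,g_p^{-1}$, the masses being added if some of these classes coincide. In both cases its Fourier transform is
\[
\widehat\mu_p(\psi)=\frac{3-\chi_c(p)+\lambda_\psi(p)}{4}\in[0,1].
\]
For $\psi\neq 1$, the mean of this expression over $p\in\mathcal P$ is at most $3.3/4<5/6$.

Put $h=\lceil 60\ln Q\rceil$ and draw $p_1,\ldots,p_h$ from $\mathcal P$ uniformly and independently. There are at most $Q^2$ values of $c$ in (iii), and each $G_c$ has at most $Q^6$ characters. Hence the non-negative random variable
\[
\sum_c\ \sum_{\substack{\psi\in\widehat G_c\\ \psi\neq 1}}\ \prod_{i=1}^h\widehat\mu_{p_i}(\psi)
\]
has expectation at most $Q^8(5/6)^h<1$. Fix a choice of $p_1,\ldots,p_h$ for which it is less than $1$, and set $W=p_1\cdots p_h$. This number satisfies (i).

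For each $c$ and each $g\in G_c$, Fourier inversion gives
\[
(\mu_{p_1}*\cdots*\mu_{p_h})(g)\geq\frac{1}{|G_c|}\Big(1-\sum_{\psi\neq 1}\prod_{i=1}^h\widehat\mu_{p_i}(\psi)\Big)>0.
\]
Consequently $g=\prod_{i\in I}g_{p_i}^{\pm1}$ for some choice of signs and some set $I$ of indices with $\chi_c(p_i)=1$. So $g$ represents the divisor $\prod_{i\in I}p_i$ of $W$, which proves (iii).
\end{proof}

The last lemma is the criterion for membership in $\mathcal V$ from which all our theorems follow.

\begin{lemma}
Let $X$ be sufficiently large. Suppose that $T\geq\ln X$, $B\geq 1$,
\[
T^{32}\leq Q\leq X,\qquad \max\left((4B)^A,(\ln X)^{1000}\right)\leq z\leq Q/2,
\]
and let $U\leq X$ be a positive integer. Then there are a number $W$ as in Lemma 4(i) and a set $\mathcal E$ of integers $e$ with $\max(1,B/T^4)<e\leq X$ such that the following statements hold.
\begin{enumerate}
\item[(a)] If $1\leq m\leq X$, $2^{\omega(m)}\leq T$ and $m$ has no divisor in $\mathcal E$, then $W^3m\in\mathcal V$.
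\item[(b)] For $2\leq F\leq X$ we have $|\mathcal E\cap[1,F]|\leq T^9F^{180\ln T/\ln Q}$.
\item[(c)] If \eqref{Z} holds, $Q\geq T^{5/\delta}$ and $X$ is large in terms of $\delta$, then $\mathcal E$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $W$ and $\mathcal Q$ from Lemma 4. Then $|\mathcal Q|\geq Q/(3\ln Q)$. Let $\mathcal E$ be the set of odd squarefree $e$ in the stated range for which
\[
\Big|\sum_{q\in\mathcal Q}\leg{q}{e}\Big|\geq\frac{|\mathcal Q|}{2T}.
\]

The Jacobi symbol $\leg{\cdot}{e}$ is a member of $\mathcal F$ of conductor $e$. To prove (b), apply Lemma 2 with $Q$, $\mathcal Q$ and $1/(2T)$ in place of $z$, $\mathcal P$ and $\eta$. We have $k\ln Q\leq 21\ln X\leq 21T$, so
\[
\Delta\leq 24kT^2\ln Q\leq T^4\leq Q^{1/8}.
\]
Also $\ln^5Q\leq T^5$. Thus $|\mathcal E\cap[1,F]|\leq T^{9k}$, and (b) follows from $k\leq 1+20\ln F/\ln Q$.

Under \eqref{Z}, the explicit formula \cite[Ch.~19]{Dav} gives
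\[
\sum_{Q<q\leq 2Q}\chi(q)\ll Q^{1-\delta}\ln^2X
\]
for every non-principal $\chi$ of modulus at most $4X$, where $q$ runs over primes. We detect the condition $q\equiv 1\pmod 4$ with the character modulo $4$ and allow for the omitted primes. The sum defining $\mathcal E$ is then $O(Q^{1-\delta}T^2)$, which is $O(Q/T^3)$ under the assumptions of (c). Since $|\mathcal Q|/(2T)\geq Q/(6T^2)$, this proves (c).

It remains to prove (a). Let $m_0$ be the product of the odd primes dividing $m$, so that $\tau(m_0)\leq T$. Put
\begin{gather*}
\mathcal B=\{1\leq b\leq B:\ b\equiv 1\ (\mathrm{mod}\ 4),\ (b,m_0)=1\},\\
\mathcal Q'=\{q\in\mathcal Q:\ q\nmid m_0\}.
\end{gather*}
Note that $1\in\mathcal B$. We show that every divisor $e>1$ of $m_0$ satisfies at least one of the inequalities
\begin{equation}\label{alt}
\Big|\sum_{q\in\mathcal Q'}\leg{q}{e}\Big|\leq\frac{|\mathcal Q'|}{T},\qquad
\Big|\sum_{b\in\mathcal B}\leg{b}{e}\Big|\leq\frac{|\mathcal B|}{T}.
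\end{equation}
If $e>B/T^4$, the first one holds, because $e\notin\mathcal E$, $|\mathcal Q\setminus\mathcal Q'|\leq T$ and $|\mathcal Q|\geq T^{30}$.

Suppose that $e\leq B/T^4$. Then $B\geq T^4$. Removing the condition $(b,m_0)=1$ by M\"obius inversion, we get
\[
|\mathcal B|\geq\frac B4\prod_{p\mid m_0}\Big(1-\frac1p\Big)-\tau(m_0)\geq\frac{B}{4T}-T\geq\frac{B}{5T}.
\]
In the same way, the sum over $b$ in \eqref{alt} splits into at most $T$ sums of $\leg{\cdot}{e}$ along progressions with difference $4$. Complete periods contribute zero, so each of these sums is at most $e$ in absolute value. The total is at most $Te\leq B/T^3\leq|\mathcal B|/T$, which is the second inequality.

By \eqref{alt},
\begin{align*}
\sum_{b\in\mathcal B}\sum_{q\in\mathcal Q'}\prod_{p\mid m_0}\left(1+\leg{-bq}{p}\right)
&=\sum_{e\mid m_0}\leg{-1}{e}\sum_{b\in\mathcal B}\leg{b}{e}\sum_{q\in\mathcal Q'}\leg{q}{e}\\
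&\geq|\mathcal B||\mathcal Q'|\Big(1-\frac{\tau(m_0)-1}{T}\Big)>0.
\end{align*}
A non-zero term on the left provides $c=bq$, prime to $m_0$, with $\leg{-c}{p}=1$ for all $p\mid m_0$. The number $W$ is complete for this $c$, so Lemma 1 gives $W^3m\in\mathcal V$.
\end{proof}

With these tools in hand, we turn to the main theorems.

\begin{proof}[Proof of Theorem 3]
Let $N$ be large. Put
\[
L=(\ln N)^{2/3}(\ln\ln N)^{1/3},\qquad y=e^L,\qquad r=\frac{\ln N}{L},
\]
and apply Lemma 5 with
\[
X=U=N,\quad T=2^r,\quad B=1,\quad z=(\ln N)^{1000},\quad Q=\exp(500r^2).
\]
Its assumptions hold because $r=(\ln N/\ln\ln N)^{1/3}$. We obtain an odd number $W$, prime to $N$, with $\ln W\ll r^2\ln\ln N=L$. Since $180\ln 2<125$, statement (b) gives $|\mathcal E|\leq T^9y^{1/4}$. Also $r=o(L)$, and therefore
\begin{equation}\label{sizes}
\ln W\ll L,\qquad|\mathcal E|\leq\sqrt y.
\end{equation}

If \eqref{Z} holds, we take instead $L=\sqrt{\ln N\ln\ln N}$ and $Q=T^{32/\delta}$, and define the other parameters by the same formulas. Then $\ln W\ll r\ln\ln N=L$, and $\mathcal E$ is empty by (c). So \eqref{sizes} holds again. In both cases it suffices to find a representation with $s_3\leq e^{O(L)}$.

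By a theorem of Iwaniec \cite{Iw}, every block of $C_1\ln^2N$ consecutive integers contains a number prime to $N$, where $C_1$ is absolute. As $W$ is invertible modulo $N$, the same is true for progressions with difference $W^3$. Hence there is an integer $a$ with
\[
a\equiv N\pmod{W^3},\qquad(a,N)=1,\qquad 0<a\ll W^3\ln^2N.
\]
Choose $1\leq t\leq W^3$ with $tN\equiv 1\pmod{W^3}$. Then $a^3t^2\equiv N\pmod{W^3}$, so the polynomial
\[
m(u)=\frac{N-a^3(t+W^3u)^2}{W^3}=m(0)-2a^3tu-a^3W^3u^2
\]
has integer coefficients.

Let $\nu(p)$ be its number of roots modulo a prime $p$. If $p\mid W$, then $p\nmid 2at$ and $\nu(p)=1$. If $p\nmid W$, then $\nu(p)$ is the number of solutions of $a^3v^2\equiv N\pmod p$, and $p$ does not divide both $a$ and $N$. In all cases $\nu(p)\leq\min(2,p-1)$.

We therefore have a sieve problem of dimension at most $2$, in which the remainder for a squarefree modulus $d$ is at most $d$. Let $H=\lfloor y^{C_2}\rfloor$, where $C_2$ is a sufficiently large absolute constant. By the fundamental lemma of the sieve \cite[Lemma 6.3]{IwK}, the set $\mathcal U$ of integers $1\leq u\leq H$ for which $m(u)$ has no prime factor $p\leq y$ satisfies
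\[
|\mathcal U|\gg H\prod_{p\leq y}\Big(1-\frac{\nu(p)}{p}\Big)\gg\frac{H}{L^2}.
\]
For $1\leq u\leq H$ we have $a^3(t+W^3u)^2\leq e^{O(L)}<N$, so $1\leq m(u)\leq N$. If moreover $u\in\mathcal U$, then $\omega(m(u))\leq\ln N/\ln y=r$, that is, $2^{\omega(m(u))}\leq T$.

Suppose that $e\in\mathcal E$ divides $m(u)$ for some $u\in\mathcal U$. Then $e$ has a prime factor $p>y$, and so $e$ divides $m(u)$ for at most $2(H/y+1)$ values of $u$ in $[1,H]$. By \eqref{sizes}, the whole set $\mathcal E$ rules out only $O(H/\sqrt y)=o(H/L^2)$ elements of $\mathcal U$. Take any remaining $u\in\mathcal U$ and put $s_3=a^3(t+W^3u)^2$. This is a positive squareful number of size $e^{O(L)}$, and Lemma 5(a) shows that
\[
N-s_3=W^3m(u)\in\mathcal V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
Consider an interval of length greater than $1$ that lies in $[1,x]$ and misses $\mathcal V$. Let $N$ be the largest integer in it. If $N$ is too small for Theorem 3, the length of the interval is bounded. Otherwise $N-s_3\in\mathcal V$, so the length is at most $s_3+1$. Both estimates follow, since $N\leq x$.
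\end{proof}

\section{Proof of Theorem 4}

We give each member of the run its own multiplier. Let $x$ be large, and use Lemma 5 with
\begin{gather*}
X=x,\qquad T=\ln^3x,\qquad B=T^{15},\\
z=\max\left((4B)^A,(\ln x)^{1000}\right),\qquad Q=\max(2z,T^{1800}).
\end{gather*}
For every positive integer $U\leq x$, the lemma provides a number $W$ prime to $U$ with $\ln W\ll(\ln\ln x)^2$. The accompanying set $\mathcal E$ lies in $(T^{11},x]$ and has at most $T^9F^{1/10}$ elements up to $F$. Summing over dyadic ranges, we find that
\begin{equation}\label{thin}
\sum_{e\in\mathcal E}\frac1e\ll T^{-9/10}\leq\frac{1}{\ln^2x},\qquad|\mathcal E|\leq T^9x^{1/10}.
\end{equation}

Put $J=\lfloor\gamma\ln x/(\ln\ln x)^2\rfloor$, where $\gamma>0$ is a small absolute constant. For $j=1,\ldots,J$ in turn, apply the lemma with $U=W_1\cdots W_{j-1}$ to obtain $W_j$ and $\mathcal E_j$. If $\gamma$ is small enough, all these values of $U$ are admissible and
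\[
P=(W_1\cdots W_J)^3\leq x^{1/4}.
\]
The numbers $W_j$ are pairwise coprime, so there is $0\leq n_0<P$ with $n_0\equiv -j\pmod{W_j^3}$ for all $j\leq J$. Let $H=\lfloor x/(2P)\rfloor\gg x^{3/4}$. For $1\leq u\leq H$ define
\[
m_j(u)=\frac{n_0+Pu+j}{W_j^3}=\frac{n_0+j}{W_j^3}+\frac{P}{W_j^3}\,u.
\]
Note that $1\leq m_j(u)\leq n_0+Pu+j\leq x$.

The two coefficients of $m_j(u)$ are coprime. Indeed, a common prime factor would divide $W_i$ for some $i\neq j$, and hence would divide $j-i$, whereas all prime factors of $W_i$ exceed $z>J$. It follows that any $d\geq 1$ divides $m_j(u)$ for at most $H/d+1$ values of $u$. In particular,
\[
\sum_{u\leq H}2^{\omega(m_j(u))}\leq\sum_{u\leq H}\tau(m_j(u))\leq 2\sum_{d\leq\sqrt x}\Big(\frac Hd+1\Big)\ll H\ln x.
\]
Thus $2^{\omega(m_j(u))}>T$ for only $O(H/\ln^2x)$ values of $u$. By \eqref{thin}, the number of $u$ for which $m_j(u)$ has a divisor in $\mathcal E_j$ is at most
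\[
\sum_{e\in\mathcal E_j}\Big(\frac He+1\Big)\ll\frac{H}{\ln^2x}.
\]

Summing over $j\leq J\leq\ln x$, we discard $O(H/\ln x)$ values of $u$ in total. Let $u$ be one of the others. By Lemma 5(a), each of the $J$ consecutive integers
\[
n_0+Pu+j=W_j^3m_j(u),\qquad 1\leq j\leq J,
\]
belongs to $\mathcal V$. This proves Theorem 4.\qed

\begin{thebibliography}{99}
\bibitem{BC} R. P. Bambah and S. Chowla, \emph{On numbers which can be expressed as a sum of two squares}, Proc. Nat. Inst. Sci. India \textbf{13} (1947), 101--103.
\bibitem{Blo} V. Blomer, \emph{Binary quadratic forms with large discriminants and sums of two squareful numbers II}, J. London Math. Soc. (2) \textbf{71} (2005), 69--84.
\bibitem{BlGr} V. Blomer and A. Granville, \emph{Estimates for representation numbers of quadratic forms}, Duke Math. J. \textbf{135} (2006), 261--302.
\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.
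\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, New York, 2000.
\bibitem{Dit} J. Ditchen, \emph{On the average distribution of primes represented by binary quadratic forms}, arXiv:1312.1502.
\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965), 127--138.
\bibitem{HB} D. R. Heath-Brown, \emph{Ternary quadratic forms and sums of three square-full numbers}, S\'eminaire de Th\'eorie des Nombres, Paris 1986--87, Progr. Math. \textbf{75}, Birkh\"auser, 1988, 137--163.
\bibitem{Iw} H. Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.
\bibitem{IwK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.
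\bibitem{JMV} D. Jao, S. D. Miller and R. Venkatesan, \emph{Expander graphs based on GRH with an application to elliptic curve cryptography}, J. Number Theory \textbf{129} (2009), 1491--1504.
\bibitem{KK} A. Kalmynin and S. Konyagin, \emph{Large gaps between sums of two squareful numbers}, arXiv:2303.14833.
\bibitem{Lin} Yu. V. Linnik, \emph{A remark on the least quadratic non-residue}, Dokl. Akad. Nauk SSSR \textbf{36} (1942), 119--120.
\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.
\bibitem{Woo} T. D. Wooley, \emph{On Linnik's conjecture: sums of squares and microsquares}, arXiv:1302.1454.
\end{thebibliography}

\end{document}
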